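\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bG{\mathbb{G}}
\newcommand\bL{\mathbb{L}}
\newcommand\bM{\mathbb{M}}
\newcommand\fL{\mathbf{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\sF{\mathscr{F}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Time-fractional SPDEs with critical noise]{A Sobolev space theory for time-fractional SPDEs at the critical orders of the noise}
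\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60H20, 35R11, 42B25}
\keywords{Time-fractional SPDE, gradient noise, stochastic parabolicity, maximal $L_p$-regularity}

\begin{abstract}
We study the $L_p$-solvability ($p\geq2$) of the equation
$$
\partial_t^\alpha u=Lu+f(u)+\partial_t^\beta\int_0^t\big(\mu^{ik}u_{x^i}+g^k(u)\big)dw^k_s,\qquad \alpha\in(0,2),
$$
where $L$ is a second-order operator, in divergence or non-divergence form, with random coefficients $a^{ij}(\omega,t,x)$. The theory of Kim, Kim and Lim requires $\mu=0$ at $\beta=(1+\alpha)/2$ and loses a positive number of derivatives at $\beta=1/2$. We obtain the optimal result at both values.

For $\beta=(1+\alpha)/2$ we prove unique solvability and maximal regularity if $|\mu^i\xi^i|_{l_2}^2\leq\theta a^{ij}\xi^i\xi^j$ for some $\theta<\Theta_p(\alpha)$, where $\Theta_p(\alpha)$ is the threshold for bounded $p$-th moments in a scalar Volterra equation. For constant coefficients this condition is also necessary. We show that $\Theta_2(\alpha)=2\sin(\pi\alpha/2)$ and $\Theta_p(\alpha)\geq\Theta_2(\alpha)/(p-1)$, and that $\Theta_p(\alpha)$ is independent of $p$ only when $\alpha=1$. For $\beta=1/2$ the loss is exactly the square root of a logarithm.
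\end{abstract}

\maketitle

\section{Introduction}

Equations with a Caputo derivative $\partial_t^\alpha$ model subdiffusion when $\alpha<1$ and waves in viscoelastic materials when $\alpha>1$; see \cite{Po}. Their stochastic versions were derived in \cite{CKK} from heat conduction with memory. This article concerns the non-divergence form equation
\begin{equation}\label{nd}
\partial_t^\alpha u=a^{ij}u_{x^ix^j}+f(u)+\partial_t^\beta\int_0^t\big(\mu^{ik}u_{x^i}+g^k(u)\big)dw_s^k
\end{equation}
and the divergence form equation
\begin{equation}\label{dv}
\partial_t^\alpha u=D_i(a^{ij}u_{x^j})+f(u)+\partial_t^\beta\int_0^t\big(\mu^{ik}u_{x^i}+g^k(u)\big)dw_s^k
\end{equation}
on $(0,T)\times\bR^d$, with zero initial data. Here $\alpha\in(0,2)$, $\beta<\alpha+1/2$, the $w^k$ are independent Wiener processes, and the coefficients depend on $(\omega,t,x)$. Lower order terms are included in $f(u)$ and $g(u)$.

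Kim, Kim and Lim \cite{KKL} constructed $H_p^{\gamma+2}$-valued solutions, $p\geq2$, when $f$ takes values in $H_p^\gamma$ and $g$ in $H_p^{\gamma+c_0}(l_2)$, where $c_0=(2\beta-1)_+/\alpha$. Two values of $\beta$ are critical for their theorems. The first is
$$
\beta_*:=\frac{1+\alpha}{2}.
$$
At this value $c_0=1$, the term $\mu^{ik}u_{x^i}$ is of leading order, and \cite{KKL} assumes that it vanishes. Since $\beta_*=1$ for $\alpha=1$, this excludes the classical equation with gradient noise, which Krylov \cite{Kr} solved for all $p\geq2$ under the stochastic parabolicity condition
\begin{equation}\label{par}
|\mu^i\xi^i|_{l_2}^2\leq\theta\,a^{ij}\xi^i\xi^j,\qquad\xi\in\bR^d,
\end{equation}
with $\theta<2$. The second critical value is $\beta=1/2$. There $c_0=0$, but \cite{KKL} needs $g\in H_p^{\gamma+\kappa}(l_2)$ for some $\kappa>0$.

Maximal regularity for additive noise goes back to Desch and Londen \cite{DL}, and an $L_2$-theory was given in \cite{CKK}. The theory of \cite{KKL} has been extended to L\'evy noise and non-zero initial data in \cite{KP}, where the loss $\kappa$ remains, and to non-local operators in \cite{KPR}. See also \cite{TH} for abstract non-autonomous equations and \cite{DK} for deterministic equations with coefficients measurable in time. The work closest to our question is that of Lototsky and Rozovsky \cite{LR}, who gave fractional parabolicity conditions in $L_2$ for constant coefficients and $\alpha,\beta\leq1$. They reduced the problem by the Fourier transform to a scalar Volterra equation, computed its second moment, and observed a logarithmic growth of the variance at $\beta=1/2$. For $p=2$ and constant coefficients our argument comes down to theirs. For $p>2$, $\alpha\neq1$ and $\beta=\beta_*$, we know of no result beyond the small $\mu$ that one can add to \cite{KKL} by perturbation.

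Our results, Theorems \ref{main}, \ref{sharp} and \ref{theta}, improve on this as follows.
\begin{enumerate}
\item[(i)] At $\beta=\beta_*$ the main theorems of \cite{KKL} hold with gradient noise under \eqref{par} with $\theta<\Theta_p(\alpha)$. This constant depends only on $p$ and $\alpha$, and $\mu$ need only be predictable in time.
\item[(ii)] The estimate can fail at $\theta=\Theta_p(\alpha)$. For $\beta>\beta_*$ it fails for every constant $\mu\neq0$.
\item[(iii)] We have $\Theta_p(1)=2$, which is Krylov's constant, and $\Theta_p(\alpha)\geq2\sin(\pi\alpha/2)/(p-1)$, with equality at $p=2$. If $\alpha\neq1$, then $\Theta_p(\alpha)\to0$ as $p\to\infty$.
\item[(iv)] At $\beta=1/2$ the factor $(1-\Delta)^{\kappa/2}$ can be replaced by $\log^{1/2}(e-\Delta)$, and by nothing of smaller order.
\end{enumerate}
We do not find a closed formula for $\Theta_p(\alpha)$ when $p>2$ and $\alpha\neq1$. Dependence of a parabolicity condition on $p$ was found by Brze\'zniak and Veraar \cite{BV} for $\alpha=1$ and a non-local noise operator. Here it occurs for a real scalar equation with a differential operator in the noise.

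The change of variables that removes gradient noise for $\alpha=1$ does not commute with $\partial_t^\alpha$, so a different method is needed. We first turn a moment bound for one solution of the scalar equation into a bound for its resolvent on all predictable processes. We then prove a square function inequality for the resolvents at different frequencies, and sum the frequencies by Littlewood--Paley theory. Several tools are borrowed. Hypercontractivity is used as in L\^e \cite{Le}, and the partition of unity in time is the IMS localization \cite{Si}. Measuring an operator by its distance to banded operators follows \cite{GK}. The square function inequality combines a Rosenthal-type splitting \cite{Bu} with the maximal function duality of \cite{NVW}. The passage to variable coefficients adapts \cite{Kr,KKL}.

Section \ref{s2} states the results. Section \ref{s3} treats the scalar equation and the square function inequality, and Section \ref{s4} the equations with coefficients independent of $x$. Theorems \ref{main}, \ref{sharp} and \ref{theta} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

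We close with notation. Repeated coordinate and noise indices are summed, and $\ii=\sqrt{-1}$. We write $u_x$ and $u_{xx}$ for the gradient and the Hessian, and $m(D)$ for the Fourier multiplier with symbol $m$. For a matrix, $|a|$ is the operator norm, and $\mathbf I$ is the identity matrix. The uncentered maximal operator in $t$ is $\bM$. For stopping times, $(\sigma,\tau]=\{(\omega,t):\sigma<t\leq\tau\}$. Equalities between processes hold $dP\times dt$-almost everywhere. The constant $N$ may change from line to line. Statements of \cite{KKL} are numbered as in the arXiv version of May 2016.

\section{Main Results}\label{s2}

A \emph{stochastic basis} is a complete probability space with a complete right-continuous filtration $\{\sF_t\}$ and independent $\{\sF_t\}$-Wiener processes $w^1,w^2,\dots$. Right-continuity is no restriction, because passing to $\sF_{t+}$ does not change the predictable $\sigma$-field $\cP$ on $\Omega\times(0,\infty)$. For $t<0$ we put $\sF_t=\sF_0$ and let all processes vanish.

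Let $p\geq2$, $\gamma\in\bR$, $T<\infty$ and $H_p^\gamma=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$. Set
$$
\bH_p^\gamma(T)=L_p(\Omega\times(0,T),\cP;H_p^\gamma),\qquad\bL_p(T)=\bH_p^0(T).
$$
The $l_2$-valued analogues are $H_p^\gamma(l_2)$, $\bH_p^\gamma(T,l_2)$ and $\bL_p(T,l_2)$. For processes without a space variable we use $\fL_q(T)=L_q(\Omega\times(0,T),\cP;\mathbb C)$ and $\fL_q=\fL_q(\infty)$. The norm of $\fL_q$ is $\|\cdot\|_q$.

Let $q\geq2$, and let $\Psi(t,s)$ be jointly measurable and predictable in $(\omega,s)$. The Burkholder--Davis--Gundy inequality and Young's inequality give
\begin{equation}\label{bdg}
|\Psi(t,s)|_{l_2}\leq|Q(t-s)h(s)|\ \Longrightarrow\
\Big\|\int_0^t\Psi^k(t,s)dw_s^k\Big\|_q\leq N(q)\|Q\|_{L_2(0,\infty)}\|h\|_q.
\end{equation}
For $F\in\bH_p^\gamma(T)$ and $G\in\bH_p^\gamma(T,l_2)$ put
$$
I^\alpha F(t)=\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}F(s)ds,\qquad
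JG(t)=\int_0^t\frac{(t-s)^{\alpha-\beta}}{\Gamma(1+\alpha-\beta)}G^k(s)dw_s^k.
$$
Applying Young's inequality and \eqref{bdg} for each $x$, we get for $\beta\leq\beta_*$ and $\lambda\geq1$
\begin{equation}\label{low}
\lambda^{\alpha/2}\|e^{-\lambda t}(I^\alpha F+JG)\|_{\bH_p^\gamma(T)}
\leq N\big(\|e^{-\lambda t}F\|_{\bH_p^\gamma(T)}+\|e^{-\lambda t}G\|_{\bH_p^\gamma(T,l_2)}\big).
\end{equation}

\begin{defn}
A process $u\in\bH_p^{\gamma+2}(T)$ solves $\partial_t^\alpha u=F+\partial_t^\beta\int_0^tG^kdw_s^k$ with zero initial data if $u=I^\alpha F+JG$.
\end{defn}

This is the notion of solution in \cite{KKL}; see Remark 2.8 there. Such a $u$ lies in the space $\mathcal H_p^{\gamma+2}(T)$ of \cite{KKL}. Indeed, for $n=\lceil\alpha\rceil\vee\lceil\beta\rceil$ the process $I^{n-\alpha}u=I^nF+I^{n-\beta}\int_0^\cdot G^kdw^k$ belongs to $L_p(\Omega;C([0,T];H_p^\gamma))$.

Next we define the parabolicity constant. Let $E_{\alpha,b}(z)=\sum_{n\geq0}z^n/\Gamma(\alpha n+b)$ and
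$$
K(t)=t^{(\alpha-1)/2}E_{\alpha,\beta_*}(-t^\alpha),\qquad t>0.
$$
For $\theta\geq0$ and a Wiener process $w$, let $X^\theta$ be the solution of
\begin{equation}\label{scalar}
X_t=1+\ii\sqrt\theta\int_0^tK(t-s)X_s\,dw_s.
\end{equation}

\begin{defn}
$\Theta_p(\alpha):=\sup\{\theta\geq0:\sup_{t>0}\bE|X_t^\theta|^p<\infty\}$.
\end{defn}

As in \cite{Kr,KKL}, let $B^0=L_\infty$ and $B^r=C^{r-1,1}$ for $r=1,2,\dots$. For other $r>0$ let $B^r=C^{r+\delta_1}$, where $\delta_1>0$ is small and fixed. By \cite[Lemma 5.2]{Kr},
\begin{equation}\label{mult}
\|bv\|_{H_p^s}\leq N|b|_{B^{|s|}}\|v\|_{H_p^s},\qquad s\in\bR,
\end{equation}
and the same holds for $l_2$-valued $b$. Put $\varpi(\xi)=\log^{1/2}(e+|\xi|^2)$. The space $G_p^\gamma$ for the noise is given by the norm
$$
\|g\|_{G_p^\gamma}=\begin{cases}\|g\|_{H_p^{\gamma+1}(l_2)}&\text{if }\beta=\beta_*,\\
\|\varpi(D)g\|_{H_p^\gamma(l_2)}&\text{if }\beta=1/2,\end{cases}
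$$
and $\bG_p^\gamma(T)=L_p(\Omega\times(0,T),\cP;G_p^\gamma)$. For $\beta=1/2$, Mikhlin's theorem gives $H_p^{\gamma+\kappa}(l_2)\subset G_p^\gamma\subset H_p^\gamma(l_2)$ for every $\kappa>0$.

In equation \eqref{nd} the number $\gamma$ is arbitrary. In equation \eqref{dv} we always take $\gamma=-1$.

\begin{assumption}\label{A1}
(i) $a$ and $\mu$ are $\cP\otimes\mathscr B(\bR^d)$-measurable, and for some $\delta_0\in(0,1]$,
\begin{equation}\label{ell}
a^{ij}\xi^i\xi^j\geq\delta_0|\xi|^2,\qquad|a|\leq\delta_0^{-1}.
\end{equation}

(ii) There are stopping times $0=\tau_0\leq\dots\leq\tau_{M_0}=T$ such that $a=a_n$ on $(\tau_{n-1},\tau_n]$, where each $a_n$ is uniformly continuous in $(t,x)$, uniformly in $\omega$. For equation \eqref{nd} only, $|a(t,\cdot)|_{B^{|\gamma|}}\leq C_0$.

(iii) If $u\in\bH_p^{\gamma+2}(T)$, then $f(u)\in\bH_p^\gamma(T)$ and $g(u)\in\bG_p^\gamma(T)$. For every $\varepsilon>0$ there is $C(\varepsilon)$ such that, for all $\omega,t$ and $u,v\in H_p^{\gamma+2}$,
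$$
\|f(t,u)-f(t,v)\|_{H_p^\gamma}+\|g(t,u)-g(t,v)\|_{G_p^\gamma}
\leq\varepsilon\|u-v\|_{H_p^{\gamma+2}}+C(\varepsilon)\|u-v\|_{H_p^\gamma}.
$$
\end{assumption}

\begin{assumption}\label{A2}
(i) If $\beta=\beta_*$, then $|\mu(t,\cdot)|_{B^{|\gamma+1|}(l_2)}\leq C_0$, and $\mu$ is uniformly continuous in $x$, uniformly in $(\omega,t)$. There is $\theta\in(0,\Theta_p(\alpha))$ such that \eqref{par} holds for all $(\omega,t,x)$.

(ii) If $\beta=1/2$, then $|\mu(t,\cdot)|_{B^{|\gamma+\kappa|}(l_2)}\leq C_0$ for some $\kappa\in(0,1)$.
\end{assumption}

\begin{thm}\label{main}
Let $\alpha\in(0,2)$, $p\geq2$ and $\beta\in\{1/2,\beta_*\}$. Under Assumptions \ref{A1} and \ref{A2}, each of the equations \eqref{nd} and \eqref{dv} has exactly one solution $u\in\bH_p^{\gamma+2}(T)$ with zero initial data. It satisfies
\begin{equation}\label{est}
\|u\|_{\bH_p^{\gamma+2}(T)}\leq N\big(\|f(0)\|_{\bH_p^\gamma(T)}+\|g(0)\|_{\bG_p^\gamma(T)}\big),
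\end{equation}
where $N$ depends only on $d,p,\gamma,\alpha,T$ and on the constants and moduli of continuity in the assumptions.
\end{thm}

\begin{rem}\label{lot}
The lower order terms of \cite{KKL} satisfy Assumption \ref{A1}(iii) under the hypotheses made there, by \eqref{mult} and interpolation. So does a right-hand side $D_if^i(u)+h(u)$ in \eqref{dv}, and so does $\mu^{ik}u_{x^i}$ when $\beta=1/2$. Thus Theorem \ref{main} contains Theorems 2.15 and 2.17 of \cite{KKL} at the two critical values.
\end{rem}

The next theorem shows that these conditions are optimal. A \emph{triple} $(u,f,g)$ means a solution $u$ of \eqref{nd} together with free terms $f,g$ that do not depend on $u$. It is \emph{band-limited} if the Fourier transforms in $x$ of $u,f,g$ are supported in a fixed compact set.

\begin{thm}\label{sharp}
Let $p\geq2$, $\gamma\in\bR$ and $T>0$. Let $a$ and $\mu$ be non-random constants, with $a$ satisfying \eqref{ell}.

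(i) Let $\beta=\beta_*$. Then \eqref{est} holds for all triples, with some $N$, if and only if $|\mu^i\xi^i|_{l_2}^2<\Theta_p(\alpha)a^{ij}\xi^i\xi^j$ for all $\xi\neq0$.

(ii) Let $\beta_*<\beta<\alpha+1/2$ and $\mu\neq0$. There are no $\gamma_1,\gamma_2,N$ such that all band-limited triples satisfy $\|u\|_{\bH_p^{\gamma_1}(T)}\leq N(\|f\|_{\bH_p^{\gamma_2}(T)}+\|g\|_{\bH_p^{\gamma_2}(T,l_2)})$.

(iii) Let $\beta=1/2$ and $\mu=0$, and let $m$ be a smooth positive even function. If \eqref{est}, with $m$ in place of $\varpi$, holds for all band-limited triples, then $\inf m/\varpi>0$.
\end{thm}

\begin{thm}\label{theta}
(i) $\Theta_2(\alpha)=2\sin(\pi\alpha/2)$. On $[2,\infty)$, the function $p\mapsto\Theta_p(\alpha)$ is non-increasing and $p\mapsto(p-1)\Theta_p(\alpha)$ is non-decreasing. In particular,
$$
\frac{2\sin(\pi\alpha/2)}{p-1}\leq\Theta_p(\alpha)\leq2\sin(\pi\alpha/2).
$$

(ii) $\Theta_p(1)=2=\lim_{\alpha\to1}\Theta_p(\alpha)$ for every $p\geq2$.

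(iii) If $\alpha>1$, then $\Theta_p(\alpha)\leq N(\alpha)p^{-1}$. If $\alpha<1$, then $\Theta_p(\alpha)\leq N(\alpha)p^{-(1-\alpha)/2}$.
\end{thm}

For $\alpha>1$ the two bounds have the same order in $p$. For $\alpha<1$ we leave the exact order open.

\section{A square function inequality for Volterra resolvents}\label{s3}

In this section $\beta=\beta_*$. By \cite[Theorems 1.4 and 1.6]{Po}, for real $b$ and $z\geq0$ we have $|E_{\alpha,b}(-z)|\leq N/(1+z)$, and $zE_{\alpha,b}(-z)\to1/\Gamma(b-\alpha)$ as $z\to\infty$. Since $\alpha zE_{\alpha,b}'(z)=E_{\alpha,b-1}(z)-(b-1)E_{\alpha,b}(z)$, it follows that
\begin{equation}\label{ML}
|(z\partial_z)^nE_{\alpha,b}(-z)|\leq N(n,\alpha,b)(1+z)^{-1},\qquad z\geq0.
\end{equation}

\begin{lem}\label{kernel}
Let $\bar K(t)=t^{-1/2}(t\wedge t^{-1})^{\alpha/2}$. Then $|(t\partial_t)^nK|\leq N(n,\alpha)\bar K$, and for $R>0$,
\begin{equation}\label{tails}
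\|(1\wedge\tfrac tR)\bar K\|_{L_2}\leq NR^{-\alpha/4},\qquad
\|(1\wedge\tfrac Rt)\bar K\|_{L_2}\leq NR^{\alpha/4}.
\end{equation}
The Laplace transform of $K$ is $(z^\beta+z^{1-\beta})^{-1}$ for $\operatorname{Re}z>0$, and $\|K\|_{L_2}^{-2}=2\sin(\pi\alpha/2)$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{ML}, and \eqref{tails} follows from $1\wedge y\leq y^{\alpha/4}$. Termwise integration and analytic continuation give the transform $z^{\beta-1}/(1+z^\alpha)$, which is the stated function. By Plancherel's theorem and the substitution $s=y^\alpha$,
$$
\|K\|_{L_2}^2=\frac1\pi\int_0^\infty\frac{y^{\alpha-1}dy}{|1+(\ii y)^\alpha|^2}
=\frac1{\pi\alpha}\int_0^\infty\frac{ds}{1+2s\cos\frac{\pi\alpha}2+s^2}=\frac1{2\sin\frac{\pi\alpha}2}.\qedhere
$$
\end{proof}

For a locally square integrable kernel $Q$ on $[0,\infty)$ and a bounded predictable process $\nu$ with values in real $l_2$, define
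$$
S[Q,\nu]h(t)=\ii\int_0^tQ(t-s)h(s)\nu_s^k\,dw_s^k.
$$
Let $R<\infty$ and $q\geq2$. By \eqref{bdg}, $S=S[Q,\nu]$ is a strict contraction of $\fL_q(R)$ for the norm with weight $e^{-\lambda t}$, if $\lambda$ is large. Hence $(1-S)^{-1}=\sum_{n\geq0}S^n$ exists on every bounded time interval. Both $S$ and $(1-S)^{-1}$ are \emph{causal}: if $h$ vanishes on $(0,\tau]$ for a stopping time $\tau$, then so does its image. In particular, \eqref{scalar} has the unique solution
\begin{equation}\label{chaos}
X_t^\theta=1+\sum_{n\geq1}(\ii\sqrt\theta)^n\int_{0<s_1<\dots<s_n<t}\ \prod_{m=1}^nK(s_{m+1}-s_m)\,dw_{s_1}\cdots dw_{s_n},
\end{equation}
where $s_{n+1}=t$.

\begin{lem}\label{mom}
(i) $\Theta_p(\alpha)\leq\Theta_2(\alpha)=2\sin(\pi\alpha/2)$.

(ii) If $0<\theta'\leq\theta$ and $(q-1)\theta'=(p-1)\theta$, then $\|X_t^{\theta'}\|_{L_q(\Omega)}\leq\|X_t^\theta\|_{L_p(\Omega)}$.

(iii) If $\int_0^R\bE|X_t^\theta|^pdt\leq NR$ for all $R>0$, then $\theta\leq\Theta_p(\alpha)$.
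\end{lem}

\begin{proof}
By \eqref{chaos}, $\bE|X_t^\theta|^2$ increases to $\sum_{n\geq0}(\theta\|K\|_{L_2}^2)^n$ as $t\to\infty$. This gives (i).

The variable $X_t^{\theta'}$ is obtained from $X_t^\theta$ by multiplying the $n$-th chaos by $(\theta'/\theta)^{n/2}$. So (ii) is Nelson's hypercontractivity theorem \cite[Theorem 1.4.1]{Nu}.

By \eqref{chaos} again, the conditional expectation of $X_{s+t}^\theta$ given the increments of $w$ on $[s,s+t]$ has the law of $X_t^\theta$. Hence $\bE|X_t^\theta|^p$ is non-decreasing in $t$, and (iii) follows.
\end{proof}

Fix $p\geq2$. Let $\cB$ be the Banach algebra of linear operators on $\fL_2+\fL_p$ that are bounded on both $\fL_2$ and $\fL_p$. Its norm $\|\cdot\|$ is the larger of the two operator norms. Let $\cW_R$ be the subspace of operators $U\in\cB$ with \emph{memory} $R$. This means that for all real $s<t$ and $A\in\sF_s$,
$$
h=0\text{ on }A\times(s,t]\quad\Longrightarrow\quad Uh=0\text{ on }A\times(s+R,t].
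$$
Note that $\cW_R\cW_{R'}\subset\cW_{R+R'}$. Finally, put $K_r(t)=r^{1/\alpha}K(r^{2/\alpha}t)$ for $r>0$.

\begin{thm}\label{res}
Let $0<\theta<\Theta_p(\alpha)$ and $|\nu|_{l_2}^2\leq\theta$. Then $M=(1-S[K_r,\nu])^{-1}$ belongs to $\cB$, and
$$
\|M\|\leq N,\qquad\dist(M,\cW_R)\leq N(r^{2/\alpha}R)^{-\alpha/4}\quad(R>0),
$$
where $N=N(\alpha,p,\theta)$.
\end{thm}

\begin{proof}
Rescaling time, and with it the stochastic basis, we may take $r=1$. Write $S=S[K,\nu]$. Let $\mathfrak m_q(R)<\infty$ be the supremum of the norms of $M$ on $\fL_q(R)$, over all stochastic bases and all $\nu$ with $|\nu|_{l_2}^2\leq\theta$. By Lemma \ref{mom}(ii) there is $p_1>p$ with $C:=\sup_t\|X_t^\theta\|_{L_{p_1}(\Omega)}<\infty$.

\textbf{Step 1.} We show that
\begin{equation}\label{poly}
\mathfrak m_{p_1}(R)\leq NR,\qquad R\geq1.
\end{equation}
Take the product of $\Omega$ with a space carrying another Wiener process $w^0$. Add to $\nu$ the component $\nu^0=(\theta-|\nu|_{l_2}^2)^{1/2}$, and let $\tilde S,\tilde M$ be the resulting operators. Integration $\bE^0$ over the new factor is a contraction and annihilates integrals against $w^0$. Thus $\bE^0\tilde S=S\bE^0$, and $Mh=\bE^0\tilde Mh$. We may therefore assume that $|\nu|_{l_2}^2\equiv\theta$. Then $\bar w=\theta^{-1/2}\int_0^\cdot\nu^kdw^k$ is an $\{\sF_t\}$-Wiener process.

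Let $\zeta\in L_{p_1}(\Omega,\sF_s)$. For $t>s$, the value of $M(\zeta1_{(s,R)})$ at $t$ is $\zeta$ times the copy of $X_{t-s}^\theta$ driven by $\bar w_{s+\cdot}-\bar w_s$. This copy is independent of $\sF_s$, so
$$
\|M(\zeta1_{(s,R)})\|_{\fL_{p_1}(R)}\leq CR^{1/p_1}\|\zeta\|_{L_{p_1}(\Omega)}.
$$
Since $\int_0^\cdot\phi(s)ds=\int_0^R\phi(s)1_{(s,R)}ds$, Minkowski's and H\"older's inequalities give
\begin{equation}\label{prim}
\Big\|M\int_0^\cdot\phi(s)ds\Big\|_{\fL_{p_1}(R)}\leq CR\|\phi\|_{\fL_{p_1}(R)}.
\end{equation}
By \eqref{bdg}, we can fix $Q\in C_c^\infty(0,\infty)$, depending only on $\alpha,p_1,\theta$, such that $S'=S[K-Q,\nu]$ has norm at most $1/2$ on $\fL_{p_1}$. Then
$$
M=(1+MS[Q,\nu])(1-S')^{-1}.
$$
The stochastic Fubini theorem gives $S[Q,\nu]h=\int_0^\cdot S[Q',\nu]h\,ds$. Hence \eqref{poly} follows from \eqref{prim} and \eqref{bdg}.

\textbf{Step 2.} We construct an approximate inverse of $1-S$. Let $\chi(t)=\cos(\pi t/2)1_{|t|\leq1}$ and $\chi_m(t)=\chi(2t/R-m)$ for $m\geq0$. Then $\sum_m\chi_m^2=1$ on $(0,\infty)$. The supports $Z_m$ of the $\chi_m$ have length $R$, and almost every $t$ lies in at most two of them. For $h\in\fL_q$, $q\geq2$, put
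$$
h_m=1_{Z_m}M(\chi_mh),\qquad P_Rh=\sum_m\chi_mh_m.
$$
A shift of the time origin shows that $\|h_m\|_q\leq\mathfrak m_q(R)\|\chi_mh\|_q$. Therefore
$$
\|P_Rh\|_q\leq\Big\|\sum_m|h_m|\Big\|_q\leq2\mathfrak m_q(R)\|h\|_q.
$$
By causality, $\chi_m(1-S)h_m=\chi_m^2h$. Hence $(1-S)P_R=1+V_R$, where
$$
V_Rh(t)=\ii\int_0^tK(t-s)\sum_m\big(\chi_m(t)-\chi_m(s)\big)h_m(s)\nu_s^k\,dw_s^k.
$$
Since $|\chi_m(t)-\chi_m(s)|\leq\pi(1\wedge\frac{t-s}R)$, \eqref{bdg} and \eqref{tails} yield
\begin{equation}\label{comm}
\|V_Rh\|_q\leq NR^{-\alpha/4}\mathfrak m_q(R)\|h\|_q.
\end{equation}
If $NR^{-\alpha/4}\mathfrak m_q(R)\leq1/2$ for one $R$, then $P_R(1+V_R)^{-1}$ is a right inverse of $1-S$ on $\fL_q$ with norm at most $4\mathfrak m_q(R)$. It agrees with $M$ on bounded intervals. We have proved that
\begin{equation}\label{dich}
\mathfrak m_q(R)=o(R^{\alpha/4})\text{ as }R\to\infty\quad\Longrightarrow\quad\sup_R\mathfrak m_q(R)<\infty.
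\end{equation}

\textbf{Step 3.} By It\^o's isometry, the norm of $S$ on $\fL_2$ is at most $\sqrt\theta\|K\|_{L_2}<1$. So $\mathfrak m_2$ is bounded. Define
$$
q_0=2,\qquad\frac1{q_{n+1}}=\frac{1-\alpha/8}{q_n}+\frac{\alpha/8}{p_1}.
$$
If $\mathfrak m_{q_n}$ is bounded, then \eqref{poly} and the Riesz--Thorin theorem give $\mathfrak m_{q_{n+1}}(R)\leq NR^{\alpha/8}$ for $R\geq1$. By \eqref{dich}, $\mathfrak m_{q_{n+1}}$ is bounded. Since $q_n\to p_1>p$, finitely many steps and one more interpolation show that $\mathfrak m_p$ is bounded. Thus $\|M\|\leq N$. Now \eqref{comm} gives, for every $R>0$,
$$
\|P_R-M\|=\|MV_R\|\leq NR^{-\alpha/4}.
$$

It remains to check that $P_R\in\cW_R$. Let $h=0$ on $A\times(s,t]$, where $A\in\sF_s$ and $t>0$. Let $\tau$ be the stopping time equal to $t$ on $A$ and to $s\vee0$ elsewhere. If $Z_m$ meets $(s+R,t]$, then $Z_m\subset(s,\infty)$, so $\chi_mh$ vanishes on $(0,\tau]$. By causality so does $h_m$. Hence $P_Rh=0$ on $A\times(s+R,t]$.
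\end{proof}

A uniform bound at each frequency is not enough for an estimate in $L_p(\bR^d)$. We therefore introduce classes of operators adapted to the time scales $2^{-j}$.

For $j\in\bZ$, let $\cG_j$ be the $\sigma$-field on $\Omega\times(0,\infty)$ generated by the sets
$$
A\times(m2^{-j},(m+1)2^{-j}],\qquad m\geq0,\quad A\in\sF_{(m-1)2^{-j}}.
$$
Then $\cG_j\subset\cG_{j+1}\subset\cP$, and $dP\times dt$ is $\sigma$-finite on each $\cG_j$. For $n\geq0$, let $\cV_{j,n}$ be the space of all $U\in\cW_{2^{n-j}}$ such that $Uh$ is $\cG_{j+n}$-measurable for every $h$. These spaces increase with $n$. Put
$$
[U]_j=\|U\|+\sup_{n\geq0}2^{n\alpha/4}\dist(U,\cV_{j,n}).
$$
This is a supremum of continuous seminorms on $\cB$, so it obeys Minkowski's inequality for Bochner integrals.

\begin{thm}\label{sq}
For any finite families $U_j\in\cB$ and $h_j\in\fL_p$ indexed by distinct $j\in\bZ$,
$$
\Big\|\Big(\sum_j|U_jh_j|^2\Big)^{1/2}\Big\|_p\leq N(\alpha,p)\,\sup_j[U_j]_j\,\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p.
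$$
\end{thm}

Before the proof we show that the operators we need belong to these classes.

\begin{lem}\label{alg}
(i) Let $\langle U\rangle_j=\|U\|+\sup_{R>0}(2^jR)^{\alpha/4}\dist(U,\cW_R)$. Then
$$
[U_1U_2]_j\leq N[U_1]_j\langle U_2\rangle_j,\qquad\langle U\rangle_j\leq N[U]_j.
$$

(ii) If $|Q|+t|Q'|\leq\bar K$ and $|\nu|_{l_2}\leq1$, then $\big[S[2^{j/2}Q(2^j\cdot),\nu]\big]_j\leq N(\alpha,p)$.
\end{lem}

\begin{proof}
(i) The distance to a subspace never exceeds the norm. This handles $n=0$ in the first inequality and $R<2^{-j}$ in the second. For $n\geq1$, take nearly best approximations $U_1'\in\cV_{j,n-1}$ of $U_1$ and $U_2'\in\cW_{2^{n-1-j}}$ of $U_2$. Then $U_1'U_2'\in\cV_{j,n}$, and the first inequality follows from
$$
U_1U_2-U_1'U_2'=(U_1-U_1')U_2+U_1'(U_2-U_2').
$$
For the second, use $\cV_{j,n}\subset\cW_R$ when $2^{n-j}\leq R<2^{n+1-j}$.

(ii) By scaling, let $j=0$. Fix $n\geq1$ and put $l=2^{-n}$. For $t\in(ml,(m+1)l]$ let $\underline t=(m-1)l$, so that $l<t-\underline t\leq2l$. Replace the kernel $Q(t-s)$ by
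$$
Q_n(t,s)=Q(\underline t-s)1_{\{l<\underline t-s<2^n-2l\}}.
$$
The resulting operator belongs to $\cV_{0,n}$. If $\underline t-s\leq l$, then $t-s\leq3l$. If $\underline t-s\geq2^n-2l$, then $t-s\geq2^{n-1}$. In the remaining case $\underline t-s\geq(t-s)/3$, and we use the mean value theorem. In all cases
$$
|Q(t-s)-Q_n(t,s)|\leq N\bar K(t-s)\Big[\Big(1\wedge\frac{2^{-n}}{t-s}\Big)+\Big(1\wedge\frac{t-s}{2^n}\Big)\Big].
$$
By \eqref{bdg} and \eqref{tails}, the two operators differ in norm by at most $N2^{-n\alpha/4}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sq}}]
The case $p=2$ is immediate, so let $p>2$ and $\sup_j[U_j]_j=1$. Telescoping a sequence of approximations gives $U_j=\sum_{n\geq0}U_{j,n}$, with $U_{j,n}\in\cV_{j,n}$ and $\|U_{j,n}\|\leq N2^{-n\alpha/4}$. It is therefore enough to fix $n$ and prove the inequality with constant $N(n+1)^{1/2}$ when $U_j\in\cV_{j,n}$ and $\|U_j\|\leq1$.

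Let $q=p/(p-2)$, and let $W\geq0$ with $\|W\|_q=1$. Below, $\int$ is the integral with respect to $dP\times dt$, and $H=(\sum_j|h_j|^2)^{1/2}$. Let $W_j$ be the conditional expectation of $W$ given $\cG_j$, and put
$$
W_j^*=\sup_{m\leq j}W_m,\qquad W^*=\sup_mW_m.
$$
Doob's inequality gives $\|W^*\|_q\leq p/2$. Since $U_jh_j$ is $\cG_{j+n}$-measurable,
\begin{equation}\label{split}
\int|U_jh_j|^2W\leq\int|U_jh_j|^2(W_{j+n}^*-W_{j-n}^*)+\int|U_jh_j|^2W_{j-n}^*.
\end{equation}
The differences are non-negative, and their sum over $j$ is at most $2nW^*$. So the first terms on the right sum to at most
$$
2n\int W^*\sup_j|U_jh_j|^2\leq np\Big(\sum_j\|U_jh_j\|_p^p\Big)^{2/p}\leq np\Big(\sum_j\|h_j\|_p^p\Big)^{2/p}\leq np\|H\|_p^2.
$$

For the last term in \eqref{split}, fix $j$ and let $l=2^{n-j}$, $Z_m=(ml,(m+1)l]$ and $Z_m'=Z_{m-1}\cup Z_m$. On $Z_m$ the weight $W_{j-n}^*$ equals an $\sF_{(m-1)l}$-measurable variable $\zeta_m$. Let $A\in\sF_{(m-1)l}$. Since $U_j$ has memory $l$, we have $U_jh_j=U_j(1_{A\times Z_m'}h_j)$ on $A\times Z_m$. The bound on $\fL_2$ gives
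$$
\bE\,1_A\int_{Z_m}|U_jh_j|^2dt\leq\bE\,1_A\int_{Z_m'}|h_j|^2dt.
$$
Integrating over the level sets of $\zeta_m$, we may replace $1_A$ by $\zeta_m$. Also $\zeta_m\leq W^*$ on $Z_m$, so $\zeta_m\leq2\bM W^*$ on $Z_m'$. Summing over $m$ and $j$ and using the maximal theorem in $t$, we get
$$
\sum_j\int|U_jh_j|^2W_{j-n}^*\leq4\int H^2\,\bM W^*\leq N\|H\|_p^2.
$$
Taking the supremum over $W$ finishes the proof.
\end{proof}

\section{Model Equations}\label{s4}

We first record what is known about the equation
\begin{equation}\label{model}
\partial_t^\alpha u=\Delta u+f+\partial_t^\beta\int_0^tg^kdw_s^k
\end{equation}
with zero initial data. For every $\beta$, solutions in $\bH_p^{\gamma+2}(T)$ are unique, and we write $u=\cR(f,g)$. If $\beta=\beta_*$, then
\begin{equation}\label{Rb}
\cR:\bH_p^\gamma(T)\times\bH_p^{\gamma+1}(T,l_2)\to\bH_p^{\gamma+2}(T)\quad\text{is bounded},
\end{equation}
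and for $\gamma=0$, with $N=N(d,p,\alpha)$,
\begin{equation}\label{Rh}
\|u_{xx}\|_{\bL_p(T)}\leq N\big(\|f\|_{\bL_p(T)}+\|g_x\|_{\bL_p(T,l_2)}\big).
\end{equation}
For $f=0$ this is \cite[Theorem 4.3]{KKL}. For $g=0$ it is the deterministic theory of \cite{KKL2,Za}; see Step 1 in the proof of \cite[Lemma 5.2]{KKL}.

Let $\bH_0^\infty$ be the class of step processes with values in $C_c^\infty$ and finitely many non-zero components. It is dense in each $\bH_p^\gamma(T,l_2)$. For $g\in\bH_0^\infty$ and any $\beta<\alpha+1/2$, Lemmas 4.2 and 3.1(iv) of \cite{KKL} give
\begin{equation}\label{rep}
\widehat{\cR(0,g)}(t,\xi)=\int_0^tY_{|\xi|}(t-s)\hat g^k(s,\xi)dw_s^k,\qquad
Y_r(t):=t^{\alpha-\beta}E_{\alpha,1+\alpha-\beta}(-r^2t^\alpha).
\end{equation}
If $\beta=\beta_*$, then $rY_r=K_r$.

The operator $\cR$ is causal. Indeed, if $f$ and $g$ vanish on $(0,\tau]$, then $u=I^\alpha\Delta u$ there, and deterministic uniqueness applies for almost every $\omega$. In particular, the norm in \eqref{Rb} does not increase when $T$ decreases.

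\begin{thm}\label{const}
Let $\beta=\beta_*$ and $0<\theta<\Theta_p(\alpha)$, and let $\sigma\leq\tau\leq T$ be stopping times. Let $a$ be an $\sF_\sigma$-measurable matrix with finitely many values that satisfies \eqref{ell}. Let $\mu=\mu(\omega,t)$ be predictable and satisfy \eqref{par} on $(\sigma,\tau]$. Suppose that $u=I^\alpha F+JG\in\bH_p^2(T)$, where $F\in\bL_p(T)$ and $G\in\bH_p^1(T,l_2)$ vanish on $(0,\sigma]$. Put
$$
f=1_{(\sigma,\tau]}(F-a^{ij}u_{x^ix^j}),\qquad g=1_{(\sigma,\tau]}(G-\mu^iu_{x^i}).
$$
Then, with $N=N(d,p,\alpha,\theta,\delta_0)$,
$$
\|1_{(\sigma,\tau]}u_{xx}\|_{\bL_p(T)}\leq N\big(\|f\|_{\bL_p(T)}+\|g_x\|_{\bL_p(T,l_2)}\big).
$$
\end{thm}

\begin{proof}
\textbf{Step 1.} For $A\in\sF_\sigma$ we have $1_Au=I^\alpha(1_AF)+J(1_AG)$. We treat each level set $A$ of $a$ separately and add the $p$-th powers of the estimates. After replacing $\mu$ by $1_A1_{(\sigma,\tau]}\mu$, we may thus assume that $a$ is non-random, that \eqref{par} holds everywhere, and that $\mu=0$ outside $(\sigma,\tau]$. Only the symmetric part of $a$ matters, so a linear change of $x$ gives $a=\mathbf I$ and $|\mu^i\xi^i|_{l_2}^2\leq\theta|\xi|^2$.

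Let $v=\cR(f,\mu^iu_{x^i}+g)$. Since $u=\cR(F-\Delta u,G)$, causality gives $v=u$ on $(0,\tau]$. Therefore
\begin{equation}\label{fix}
v=v^0+\cR(0,\mu^iv_{x^i}),\qquad v^0:=\cR(f,g).
\end{equation}
By \eqref{Rh}, it suffices to prove that $\|v_{xx}\|_{\bL_p(T)}\leq N\|v^0_{xx}\|_{\bL_p(T)}$.

\textbf{Step 2.} Let $r_j=2^{j\alpha/2}$ for $j\in\bZ$. Choose $\varphi,\psi\in C_c^\infty(\bR^d\setminus\{0\})$ such that $\sum_j\varphi(\xi/r_j)=1$ for $\xi\neq0$, $0\leq\psi\leq1$, and $\psi\varphi=\varphi$. Define
$$
A_j(\xi)=S\big[K_{r_j|\xi|},\,\psi(\xi)|\xi|^{-1}\mu^i\xi^i\big],\qquad B_j(\xi)=A_j(\xi)(1-A_j(\xi))^{-1}.
$$
We have $K_{r_j|\xi|}(t)=2^{j/2}K_{|\xi|}(2^jt)$. By Lemma \ref{kernel}, on the support of $\psi$ every $\xi$-derivative $Q$ of $K_{|\xi|}$ satisfies $|Q|+t|Q'|\leq N\bar K$. Hence $A_j\in C_c^\infty(\bR^d;\cB)$, and Lemma \ref{alg}(ii) bounds $[D_\xi^nA_j(\xi)]_j$ for each $n$, uniformly in $j$ and $\xi$.

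Theorem \ref{res} gives $\langle(1-A_j(\xi))^{-1}\rangle_j\leq N$. So $[B_j(\xi)]_j\leq N$ by Lemma \ref{alg}(i). Moreover,
$$
D_\xi B_j=(1+B_j)(D_\xi A_j)(1+B_j).
$$
Thus every derivative of $B_j$ is a finite sum of non-empty products of $B_j$ and derivatives of $A_j$. By Lemma \ref{alg}(i), $[D_\xi^nB_j(\xi)]_j\leq N(n)$.

For $A\in C_c^\infty(\bR^d;\cB)$ write $\check A(y)=(2\pi)^{-d}\int e^{\ii y\cdot\xi}A(\xi)d\xi$. Integration by parts yields
\begin{equation}\label{decay}
\sup_j[\check B_j(y)]_j\leq N(1+|y|)^{-2d-1}.
\end{equation}

\textbf{Step 3.} The operators above are causal, so they act on $\fL_p(T)$. Identify the complexification of $\bL_p(T)$ with $L_p(\bR^d;\fL_p(T))$, and set
$$
\Op_j(A)z(x)=\int_{\bR^d}\check A(y)z(x-y/r_j)dy.
$$
This bounded operator has symbol $A(\xi/r_j)$, and $\Op_j(B)\Op_j(A)=\Op_j(BA)$. For $z\in\bL_p(T)$,
$$
\cR\big(0,\mu^iD_i\psi(D/r_j)z\big)=\Op_j(A_j)z.
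$$
Indeed, \eqref{rep} extends by approximation to $g\in\bH_p^1(T,l_2)\cap\bH_2^1(T,l_2)$. It proves the identity for $z=h(\omega,t)\phi(x)$ with $\phi$ a Schwartz function, and both sides are continuous in $z$.

Let $\Delta_j=\varphi(D/r_j)$. Applying $\Delta_jD_x^2$ to \eqref{fix} gives $(1-\Op_j(A_j))\Delta_jv_{xx}=\Delta_jv_{xx}^0$. Since $(1+B_j)(1-A_j)=1$, we obtain
$$
\Delta_jv_{xx}(x)=\Delta_jv_{xx}^0(x)+\int_{\bR^d}\check B_j(y)\Delta_jv_{xx}^0(x-y/r_j)dy.
$$
Now use the Littlewood--Paley theorem, Minkowski's inequality in $y$, and Theorem \ref{sq} for each fixed $(x,y)$. With \eqref{decay}, and with all norms in $\bL_p(T)$, this gives
$$
\|v_{xx}\|\leq N\|v_{xx}^0\|+N\int_{\bR^d}\Big\|\Big(\sum_j|\Delta_jv_{xx}^0(\cdot-y/r_j)|^2\Big)^{1/2}\Big\|\frac{dy}{(1+|y|)^{2d+1}}.
$$
Mikhlin's theorem for the $l_2$-valued symbol $(e^{-\ii y\cdot\xi/r_j}\varphi(\xi/r_j))_j$ needs at most $d$ derivatives. It bounds the norm in the integral by $N(1+|y|)^d\|v_{xx}^0\|$, and the estimate follows.
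\end{proof}

We turn to the other critical value.

\begin{thm}\label{logthm}
Let $\beta=1/2$ and $g\in\bG_p^\gamma(T)$. Then \eqref{model} with $f=0$ has a solution $u$, and $\|u\|_{\bH_p^{\gamma+2}(t)}\leq N(d,p,\alpha,T)\|g\|_{\bG_p^\gamma(t)}$ for all $t\leq T$.
\end{thm}

\begin{proof}
By causality, isometry and density, we may take $t=T$, $\gamma=0$ and $g\in\bH_0^\infty$. By \eqref{low}, it is enough to estimate $\Delta u$. Put
$$
\Phi(z)=zE_{\alpha,\alpha+1/2}(-z),\qquad\Psi(r,s,\cdot)=\Phi(-r^\alpha\Delta)g(s,\cdot).
$$
By \eqref{rep} and the Burkholder--Davis--Gundy inequality, $\|\Delta u\|_{\bL_p(T)}\leq N\|\mathcal Tg\|_{\bL_p(T)}$, where
$$
(\mathcal Tg)^2(t,x)=\int_0^t|\Psi(r,t-r,x)|_{l_2}^2\frac{dr}r.
$$
Define also
$$
(\mathcal Sg)^2(s,x)=\int_0^T\big(|\Psi|_{l_2}^2+|r\partial_r\Psi|_{l_2}^2\big)(r,s,x)\frac{dr}r.
$$
Fix $(\omega,x)$ and let $Z_j=[2^{-j-1}T,2^{-j}T]$ for $j\geq0$. Sobolev's inequality in the variable $\log r$ gives $\sum_j\sup_{r\in Z_j}|\Psi(r,s)|_{l_2}^2\leq N(\mathcal Sg)^2(s)$. If $W\geq0$ is supported in $(0,T)$, then $\int_{Z_j}W(s+r)\,dr/r\leq2\bM W(s)$. Hence
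$$
\int_0^T(\mathcal Tg)^2W\,dt\leq N\int_0^T(\mathcal Sg)^2\,\bM W\,ds.
$$
By duality and the maximal theorem, $\|\mathcal Tg\|_{\bL_p(T)}\leq N\|\mathcal Sg\|_{\bL_p(T)}$.

By \eqref{ML}, $|(z\partial_z)^n\Phi(z)|\leq N(z\wedge1)$ for each $n$. Also
$$
\int_0^T(r^\alpha|\xi|^2\wedge1)^2\frac{dr}r\leq N\varpi^2(\xi).
$$
So for $n=0,1$ the symbol $\varpi(\xi)^{-1}((z\partial_z)^n\Phi)(r^\alpha|\xi|^2)$, with values in $L_2((0,T),dr/r)$, satisfies Mikhlin's condition. The Hilbert space version of Mikhlin's theorem gives $\|\mathcal Sg(s)\|_{L_p}\leq N\|\varpi(D)g(s)\|_{L_p(l_2)}$. Integration in $(\omega,s)$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

For a matrix function $b$, let $L_bu=b^{ij}u_{x^ix^j}$ in the case of \eqref{nd} and $L_bu=D_i(b^{ij}u_{x^j})$ in the case of \eqref{dv}. Put $L=L_a$. We begin with the linear equation
\begin{equation}\label{lin}
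\partial_t^\alpha u=Lu+f+\partial_t^\beta\int_0^t(\mu^{ik}u_{x^i}+g^k)dw_s^k,
\end{equation}
where $f\in\bH_p^\gamma(T)$ and $g\in\bG_p^\gamma(T)$.

\begin{lem}\label{short}
Let $\beta=\beta_*$. There are $\delta>0$ and $N$, independent of $T$, with the following property. Let $\sigma\leq\tau\leq T\wedge(\sigma+\delta)$ be stopping times such that no $\tau_n$ lies strictly between them. If $u\in\bH_p^{\gamma+2}(T)$ solves \eqref{lin} and $u,f,g$ vanish on $(0,\sigma]$, then
$$
\|1_{(\sigma,\tau]}u\|_{\bH_p^{\gamma+2}(T)}\leq N\big(\|f\|_{\bH_p^\gamma(T)}+\|g\|_{\bG_p^\gamma(T)}+\|u\|_{\bH_p^\gamma(T)}\big).
$$
\end{lem}

\begin{proof}
\textbf{Step 1.} We freeze the coefficients. Let $\varepsilon_0\in(0,1)$, to be fixed below. Choose $\delta$ so that
$$
|a_n(t,x)-a_n(s,y)|+|\mu(t,x)-\mu(t,y)|_{l_2}\leq\varepsilon_0\quad\text{if }|t-s|\leq\delta,\ |x-y|\leq2\delta.
$$
Take translates $\zeta_m$ of a smooth function along a lattice $\{x_m\}$, compactly supported in $\{|x-x_m|<\delta\}$, with $\inf_x\sum_m|\zeta_m|^p>0$. Take translates $\eta_m$ of a smooth cut-off function, with $0\leq\eta_m\leq1$, equal to $1$ for $|x-x_m|\leq\delta$ and to $0$ for $|x-x_m|\geq2\delta$.

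The right limit $a(\sigma+,x_m)$, defined as $\mathbf I$ on $\{\sigma=T\}$, is $\sF_\sigma$-measurable. Choose an $\sF_\sigma$-measurable matrix $\bar a_m$ with finitely many values such that
$$
|\bar a_m-a(\sigma+,x_m)-2\varepsilon_0\mathbf I|\leq\varepsilon_0,
$$
and let $\bar\mu_m(t)=\mu(t,x_m)$. Then $\bar a_m$ satisfies \eqref{ell} with $\delta_0/4$. On $(\sigma,\tau]$ we have $\bar a_m\geq a(t,x_m)$ as quadratic forms, so $(\bar a_m,\bar\mu_m)$ satisfies \eqref{par} there. On the same set, the functions
$$
b_m=\eta_m(a-\bar a_m),\qquad c_m=\eta_m(\mu-\bar\mu_m)
$$
are bounded by $4\varepsilon_0$.

Put $u_m=\zeta_mu$. Then $u_m=I^\alpha F_m+JG_m$ with $F_m=\zeta_m(Lu+f)$ and $G_m=\zeta_m(\mu^iu_{x^i}+g)$. We have
\begin{align*}
F_m-L_{\bar a_m}u_m&=L_{b_m}u_m+f_m,&f_m&:=\zeta_mf+\zeta_mLu-L(\zeta_mu),\\
G_m-\bar\mu_m^iD_iu_m&=c_m^iD_iu_m+g_m,&g_m&:=\zeta_mg-\mu^iuD_i\zeta_m.
\end{align*}

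\textbf{Step 2.} For $\lambda\geq1$, write
$$
\|v\|_{s,\lambda}=\|1_{(\sigma,\tau]}(\lambda^2-\Delta)^{s/2}v\|_{\bL_p(T)},
$$
and likewise for $l_2$-valued $v$. With constants independent of $\lambda$,
$$
\|v_x\|_{s,\lambda}\leq N\|v\|_{s+1,\lambda},\qquad\|v\|_{s+2,\lambda}\leq\|\Delta v\|_{s,\lambda}+\lambda^2\|v\|_{s,\lambda}.
$$
Theorem \ref{const}, applied to $(\lambda^2-\Delta)^{\gamma/2}u_m$, therefore gives
\begin{equation}\label{loc}
\|u_m\|_{\gamma+2,\lambda}\leq N_0\big(\|L_{b_m}u_m+f_m\|_{\gamma,\lambda}+\|c_m^iD_iu_m+g_m\|_{\gamma+1,\lambda}\big)+\lambda^2\|u_m\|_{\gamma,\lambda},
\end{equation}
where $N_0$ does not depend on $\varepsilon_0,\delta,\lambda$.

By \eqref{mult} and dilation, multiplication by $b$ has norm at most $N\sup_{(\sigma,\tau]}|b(\cdot/\lambda)|_{B^{|s|}}$ with respect to $\|\cdot\|_{s,\lambda}$. Moreover,
$$
|b(\cdot/\lambda)|_{B^r}\leq\sup|b|+1_{r>0}\lambda^{-(r\wedge1)}|b|_{B^r}.
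$$
Hence, for $\lambda$ large enough in terms of $\varepsilon_0$, $\delta$ and the bounds on the coefficients,
$$
\|L_{b_m}u_m\|_{\gamma,\lambda}+\|c_m^iD_iu_m\|_{\gamma+1,\lambda}\leq N_1\varepsilon_0\|u_m\|_{\gamma+2,\lambda},
$$
with $N_1=N_1(d,p,\gamma,\delta_1)$. In the divergence case this uses only the supremum norms of $b_m$ and $c_m$. We fix $\varepsilon_0$ with $N_0N_1\varepsilon_0\leq1/2$, then $\delta$, and then $\lambda$. The two terms are absorbed in \eqref{loc}. Returning to the equivalent norms with $\lambda=1$, we get
\begin{equation}\label{loc2}
\|u_m\|_{\gamma+2,1}\leq N\big(\|f_m\|_{\gamma,1}+\|g_m\|_{\gamma+1,1}+\|u_m\|_{\gamma,1}\big).
\end{equation}

\textbf{Step 3.} By \cite[Lemma 6.7]{Kr}, $\sum_m\|\zeta_mv\|_{H_p^s}^p$ is comparable to $\|v\|_{H_p^s}^p$. The upper bound also holds with derivatives of $\zeta_m$ in place of $\zeta_m$, and for $l_2$-valued $v$. The commutator $L(\zeta_mu)-\zeta_mLu$ equals
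$$
(a^{ij}+a^{ji})u_{x^i}D_j\zeta_m+a^{ij}uD_iD_j\zeta_m\quad\text{or}\quad D_i(a^{ij}uD_j\zeta_m)+a^{ij}u_{x^j}D_i\zeta_m
$$
in the two cases. Summing the $p$-th powers of \eqref{loc2} and using \eqref{mult}, we obtain
$$
\|u\|_{\gamma+2,1}\leq N\big(\|f\|_{\gamma,1}+\|g\|_{\gamma+1,1}+\|u\|_{\gamma+1,1}\big),
$$
with the extra term $N\sum_i\|a^{ij}u_{x^j}\|_{-1,1}$ on the right in the divergence case. Mollifying in $x$, we can write $a$ as a Lipschitz function plus a uniformly small one. So for any $\varepsilon>0$ the extra term is at most $\varepsilon\|u\|_{1,1}+N(\varepsilon)\|u\|_{0,1}$. The lemma now follows from the interpolation inequality $\|u\|_{\gamma+1,1}\leq\varepsilon\|u\|_{\gamma+2,1}+N(\varepsilon)\|u\|_{\gamma,1}$.
\end{proof}

We now prove the theorem.

\medskip\noindent\textbf{Case A. The linear equation with $\beta=\beta_*$.}
Let $u$ solve \eqref{lin}, and let $\sigma,\tau$ be as in Lemma \ref{short}. Write $u=v+\bar u$, where
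$$
v=\cR\big(1_{(0,\sigma]}((L-\Delta)u+f),\,1_{(0,\sigma]}(\mu^iu_{x^i}+g)\big).
$$
By causality, $\bar u$ vanishes on $(0,\sigma]$. It solves \eqref{lin} with the free terms
$$
1_{(\sigma,T]}((L-\Delta)v+f),\qquad1_{(\sigma,T]}(\mu^iv_{x^i}+g).
$$
Estimate $v$ by \eqref{Rb} and $\bar u$ by Lemma \ref{short}. This gives
$$
\|1_{(0,\tau]}u\|_{\bH_p^{\gamma+2}(T)}\leq N\big(\|1_{(0,\sigma]}u\|_{\bH_p^{\gamma+2}(T)}+\|f\|_{\bH_p^\gamma(T)}+\|g\|_{\bG_p^\gamma(T)}+\|u\|_{\bH_p^\gamma(T)}\big).
$$
Arrange the $\tau_n$ and the multiples of $\delta$ in $[0,T]$ in non-decreasing order. This produces a non-random number of stopping times, and we apply the last inequality to consecutive pairs. The same argument works on $(0,t)$ for $t\leq T$, with the same constants. Hence
\begin{equation}\label{apr}
\|u\|_{\bH_p^{\gamma+2}(t)}\leq N\big(\|f\|_{\bH_p^\gamma(t)}+\|g\|_{\bG_p^\gamma(t)}+\|u\|_{\bH_p^\gamma(t)}\big),\qquad t\leq T.
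\end{equation}

Take the $p$-th power of \eqref{apr} at $t\wedge T$ and integrate against $p\lambda e^{-p\lambda t}dt$ over $(0,\infty)$. We obtain \eqref{apr} on $(0,T)$ with the weight $e^{-\lambda t}$ in every norm. Define
$$
\|u\|_{(\lambda)}=\|e^{-\lambda t}u\|_{\bH_p^{\gamma+2}(T)}+\lambda^{\alpha/2}\|e^{-\lambda t}u\|_{\bH_p^\gamma(T)}.
$$
Combining the weighted estimate with \eqref{low} and absorbing the lower order term, we find $\lambda_0$ and $N_2$ such that
\begin{equation}\label{wt}
\|u\|_{(\lambda)}\leq N_2\big(\|e^{-\lambda t}f\|_{\bH_p^\gamma(T)}+\|e^{-\lambda t}g\|_{\bG_p^\gamma(T)}\big),\qquad\lambda\geq\lambda_0.
\end{equation}
This proves uniqueness and \eqref{est}.

For existence, consider on $\bH_p^\gamma(T)\times\bG_p^\gamma(T)$ the bounded operators
$$
\Pi_sz=z-s\big((L-\Delta)\cR z,\ \mu^iD_i\cR z\big),\qquad s\in[0,1].
$$
If $\Pi_sz=(f,g)$, then $\cR z$ solves \eqref{lin} with coefficients $sa+(1-s)\mathbf I$ and $s\mu$. These satisfy our assumptions uniformly in $s$, and \eqref{par} holds with the same $\theta$ because $s^2\leq s$. Thus $\|z\|\leq N\|\Pi_sz\|$ for all $s$. Since $\Pi_0$ is the identity, the method of continuity shows that $\Pi_1$ is onto.

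\medskip\noindent\textbf{Case B. The linear equation with $\beta=1/2$ and $\mu=0$.}
Let $v=\cR(0,g)$ be given by Theorem \ref{logthm}. Then $u$ solves \eqref{lin} if and only if $\bar u=u-v$ solves $\partial_t^\alpha\bar u=L\bar u+f+(L-\Delta)v$. This equation does not involve $\beta$, so Case A applies to it. We obtain existence, uniqueness and \eqref{apr}, and \eqref{wt} follows as before.

\medskip\noindent\textbf{Case C. The general equation.}
If $\beta=1/2$, we include $\mu^iu_{x^i}$ in $g(u)$, as Remark \ref{lot} allows. Let $\mathcal Nu$ be the solution of \eqref{lin} with free terms $f(u)$ and $g(u)$. By \eqref{wt} and Assumption \ref{A1}(iii),
$$
\|\mathcal Nu-\mathcal Nv\|_{(\lambda)}\leq2N_2\big(\varepsilon+C(\varepsilon)\lambda^{-\alpha/2}\big)\|u-v\|_{(\lambda)}.
$$
Choose $\varepsilon$ and then $\lambda$ so that the factor is at most $1/2$. Then $\mathcal N$ has a unique fixed point $u\in\bH_p^{\gamma+2}(T)$, and $\|u\|_{(\lambda)}\leq2\|\mathcal N0\|_{(\lambda)}$. This gives \eqref{est}. \qed

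\section{Proof of Theorem \ref{sharp}}\label{s6}

We test the estimates on approximate plane waves. Fix $\xi\neq0$ and let $r=(a^{ij}\xi^i\xi^j)^{1/2}$. For a complex $l_2$-valued predictable process $H$ with $|H|_{l_2}\in\fL_p(T)$, put
$$
Z(t)=\int_0^tY_r(t-s)H^k(s)dw_s^k.
$$
The series for $Y_r$ gives $Y_r+r^2I^\alpha Y_r=t^{\alpha-\beta}/\Gamma(1+\alpha-\beta)$. By the stochastic Fubini theorem, $Z=-r^2I^\alpha Z+JH$.

Take $\phi$ with $\hat\phi\in C_c^\infty$ and $\|\phi\|_{L_p}=1$, and let $e_\varepsilon(x)=\varepsilon^{d/p}e^{\ii\xi\cdot x}\phi(\varepsilon x)$. For every smooth symbol $m$, we have $\|m(D)e_\varepsilon-m(\xi)e_\varepsilon\|_{L_p}\to0$ as $\varepsilon\to0$. The real and imaginary parts of
$$
u=Ze_\varepsilon,\qquad f=-Z(r^2+L)e_\varepsilon,\qquad g=He_\varepsilon-Z\mu^iD_ie_\varepsilon
$$
are band-limited triples. Each estimate in the theorem has the form
$$
\|m_0(D)u\|_{\bL_p(T)}\leq N\big(\|m_1(D)f\|_{\bL_p(T)}+\|m_2(D)g\|_{\bL_p(T,l_2)}\big)
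$$
with smooth positive symbols. Letting $\varepsilon\to0$, we see that it implies
\begin{equation}\label{test}
m_0(\xi)\|Z\|_{\fL_p(T)}\leq Nm_2(\xi)\big\||H-\ii\mu^i\xi^iZ|_{l_2}\big\|_{\fL_p(T)}.
\end{equation}

For (i) and (ii), fix $\xi_0$ with $a^{ij}\xi_0^i\xi_0^j=1$. Put $\nu=\mu^i\xi_0^i$ and $\theta=|\nu|_{l_2}^2$, and let $\xi=r\xi_0$. Given $h\in\fL_p(T)$, let $X=(1-S[rY_r,\nu])^{-1}h$ and $H=\ii r\nu X$. Then $Z=X-h$, and \eqref{test} becomes
\begin{equation}\label{test2}
m_0(r\xi_0)\|X-h\|_{\fL_p(T)}\leq Nr\,m_2(r\xi_0)\|h\|_{\fL_p(T)}.
\end{equation}

(i) Sufficiency follows from Theorem \ref{main} and compactness of the unit sphere. For necessity we must show that $\theta<\Theta_p(\alpha)$. Since $\Theta_p(\alpha)>0$ by Lemma \ref{mom}, we may assume $\theta>0$. Here $m_2/m_0=(1+|\xi|^2)^{-1/2}$, so \eqref{test2} bounds $(1-S[K_r,\nu])^{-1}$ on $\fL_p(T)$ uniformly in $r>0$.

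Restrict to processes predictable for the filtration of the Wiener process $\theta^{-1/2}\nu^kw^k$, and rescale time by $r^{2/\alpha}$. Let $S_0h(t)=\ii\int_0^tK(t-s)h(s)dw_s$ on Wiener space. We find that $(1-\sqrt\theta S_0)^{-1}$ is bounded on $\fL_p(R)$ uniformly in $R=r^{2/\alpha}T$. The operator $S_0$ is also bounded uniformly in $R$. By a Neumann series, $(1-\sqrt{\theta'}S_0)^{-1}$ is uniformly bounded for some $\theta'>\theta$. Applying it to $h=1$ and using Lemma \ref{mom}(iii), we get $\theta<\theta'\leq\Theta_p(\alpha)$.

(ii) Choose $\xi_0$ with $\theta>0$ and take $h=1$. Keeping only the $n$-th chaos of $X$, we have for every $n\geq1$
$$
\bE|X_t-1|^2\geq\Big(\theta\int_0^{t/n}r^2Y_r^2\,ds\Big)^n
=\Big(\theta r^{4(\beta-\beta_*)/\alpha}\int_0^{r^{2/\alpha}t/n}Y_1^2\,ds\Big)^n.
$$
So $\|X-1\|_{\fL_p(T)}$ grows faster than every power of $r$. This contradicts \eqref{test2}.

(iii) Take $H=(1,0,0,\dots)$, and let $\Phi$ be as in the proof of Theorem \ref{logthm}. Since $\Phi(z)\to1/\Gamma(1/2)$ as $z\to\infty$, there is $c>0$ such that
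$$
r^4\bE|Z_t|^2=\int_0^t\Phi^2(r^2s^\alpha)\frac{ds}s\geq c\log r
$$
for $t\in[T/2,T]$ and large $r$. Now \eqref{test} gives $\varpi(\xi)\leq Nm(\xi)$ for large $|\xi|$. For the other $\xi$ this holds because $m$ is positive and continuous. \qed

\section{The parabolicity constant}\label{s7}

\begin{proof}[\textbf{Proof of Theorem \ref{theta}}]
Part (i) follows from Lemma \ref{mom}(i), (ii) and H\"older's inequality.

(ii) If $\alpha=1$, then $K(t)=e^{-t}$ and $dX=(1-X)dt+\ii\sqrt\theta X\,dw$. It\^o's formula gives
$$
d|X|^2=\big(2\operatorname{Re}X-(2-\theta)|X|^2\big)dt.
$$
For $\theta<2$ this implies $|X|\leq2/(2-\theta)$. Hence $\Theta_p(1)=2$.

As $\alpha\to1$, $K$ tends to $e^{-t}$ pointwise, and the $L_2$-norms converge by Lemma \ref{kernel}. So $K\to e^{-t}$ in $L_2$. Let $0<\theta<2$ and $\nu=(\sqrt\theta,0,\dots)$. By Theorem \ref{res}, $1-S[e^{-t},\nu]$ is invertible on $\fL_p$. By \eqref{bdg}, so is $1-S[K,\nu]$ for $\alpha$ near $1$. Lemma \ref{mom} then gives $\theta\leq\Theta_p(\alpha)\leq2$ for such $\alpha$, which proves the limit.

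(iii) Let $\theta>0$ satisfy $C:=\sup_t\|X_t^\theta\|_{L_p(\Omega)}<\infty$, and put $p'=p/(p-1)$. For a bounded non-random complex function $\eta$, let
$$
\cE_t(\eta)=\exp\Big(\int_0^t\eta\,dw-\frac12\int_0^t\eta^2ds\Big).
$$
By \eqref{chaos}, with $s_{n+1}=t$,
\begin{equation}\label{pair}
\bE[X_t^\theta\cE_t(\eta)]=1+\sum_{n\geq1}(\ii\sqrt\theta)^n\int_{0<s_1<\dots<s_n<t}\ \prod_{m=1}^nK(s_{m+1}-s_m)\eta(s_m)\,ds.
\end{equation}

\textbf{Case 1:} $\alpha>1$. Here $\beta=\beta_*\in(1,3/2)$. Fix $\varphi\in(\frac\pi{2\beta},\frac\pi2)$. Then $\cos\beta\varphi<0<\cos(\beta-1)\varphi$, so we can define $z_0=\rho e^{\ii\varphi}$ by
$$
\rho^\alpha=-\frac{\cos(\beta-1)\varphi}{\cos\beta\varphi}.
$$
With this choice $z_0^\beta+z_0^{1-\beta}=\ii b$ for a real $b$, and $b\neq0$ because $z_0^\alpha\neq-1$. Both $z_0$ and $b$ depend only on $\alpha$.

Take $\eta=b/\sqrt\theta$. The function $y(t)$ in \eqref{pair} solves $y=1+\ii bK*y$. By H\"older's inequality, $|y(t)|\leq Ce^{\lambda t}$ with $\lambda=b^2/(2\theta(p-1))$. Hence its Laplace transform $\tilde y$ satisfies
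$$
z\tilde y(z)\Big(1-\frac{\ii b}{z^\beta+z^{1-\beta}}\Big)=1,\qquad\operatorname{Re}z>\lambda.
$$
The bracket vanishes at $z_0$, so $\operatorname{Re}z_0\leq\lambda$. That is, $\theta\leq b^2/(2(p-1)\operatorname{Re}z_0)$.

\textbf{Case 2:} $\alpha<1$. The function $E_{\alpha,b}(-z)$ is completely monotone for $\alpha\leq1$ and $b\geq\alpha$ \cite{Sc}. Since $\beta_*>\alpha$, the kernel $K$ is positive and decreasing, and $K(1/l)\geq l^{(1-\alpha)/2}K(1)$ for $l\geq1$.

Let $l=\lfloor p\rfloor$ and $v=1/(1+\sqrt e)$, and let $t$ be a positive integer. On an auxiliary probability space take independent variables $\epsilon_1,\dots,\epsilon_{lt}$, each equal to $\pm1$ with probability $v/2$ for each sign and to $0$ otherwise. Put $\eta=-\ii\sqrt l\,\epsilon_m$ on the cell $((m-1)/l,m/l]$, and let $\zeta_m=\sqrt l(w_{m/l}-w_{(m-1)/l})$. Since $v\sqrt e=1-v$, the average of $\cE_t(\eta)$ over the $\epsilon_m$ is
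$$
W=\prod_{m=1}^{lt}(1-v)(1+\cos\zeta_m).
$$
We have $\bE W=1$ and $0\leq W\leq2^{lt}$. Hence $\|W\|_{L_{p'}(\Omega)}\leq2^{lt/p}\leq2^t$.

Now average \eqref{pair} over the $\epsilon_m$. All terms become non-negative, because $\ii\sqrt\theta\,\eta=\sqrt{\theta l}\,\epsilon_m$ on the $m$-th cell and all mixed moments of the $\epsilon_m$ are non-negative. Keep only $n=2t$, and only the region in which, for each $j=1,\dots,t$, the points $s_{2j-1}<s_{2j}$ lie in a common cell inside $(j-1,j]$. This region has volume $(2l)^{-t}$. On it the mixed moment is $v^t$. Also, $t$ of the kernel factors are at least $K(1/l)$, and the other $t$ are at least $K(2)$. Therefore
$$
\Big(\frac{\theta v}2K(2)K(1/l)\Big)^t\leq\bE[X_t^\theta W]\leq C2^t.
$$
Letting $t\to\infty$ gives $\theta vK(2)K(1/l)\leq4$. Thus $\theta\leq N(\alpha)p^{-(1-\alpha)/2}$.
\end{proof}

\begin{rem}
Let $d=1$, $a=1$ and $\beta=\beta_*$, and let $\mu$ be constant with $0<|\mu|_{l_2}^2<2\sin(\pi\alpha/2)$. If $\alpha=1$, then \eqref{est} holds for every $p\geq2$. If $\alpha\neq1$, there is $p_*\in(2,\infty)$ such that, for $p\geq2$, it holds exactly when $p<p_*$. This follows from Theorem \ref{sharp}(i), because by Theorem \ref{theta} the function $p\mapsto\Theta_p(\alpha)$ is continuous and non-increasing and tends to zero.
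\end{rem}

\begin{thebibliography}{99}

\bibitem{BV} Z. Brze\'zniak and M. Veraar, \emph{Is the stochastic parabolicity condition dependent on $p$ and $q$?}, Electron. J. Probab. \textbf{17} (2012); arXiv:1104.2768.

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CKK} Z.-Q. Chen, K.-H. Kim and P. Kim, \emph{Fractional time stochastic partial differential equations}, Stochastic Process. Appl. \textbf{125} (2015), 1470--1499.

\bibitem{DL} G. Desch and S.-O. Londen, \emph{Maximal regularity for stochastic integral equations}, J. Appl. Anal. \textbf{19} (2013), 125--140.

\bibitem{DK} H. Dong and D. Kim, \emph{$L_p$-estimates for time fractional parabolic equations with coefficients measurable in time}, Adv. Math. \textbf{345} (2019), 289--345.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, Constr. Approx. \textbf{32} (2010), 429--466.

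\bibitem{KKL2} I. Kim, K.-H. Kim and S. Lim, \emph{An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients}, Adv. Math. \textbf{306} (2017), 123--176.

\bibitem{KKL} I. Kim, K.-H. Kim and S. Lim, \emph{A Sobolev space theory for stochastic partial differential equations with time-fractional derivatives}, Ann. Probab. \textbf{47} (2019), 2087--2139; arXiv:1605.01801.

\bibitem{KP} K.-H. Kim and D. Park, \emph{A Sobolev space theory for the time-fractional stochastic partial differential equations driven by L\'evy processes}, arXiv:2006.05050.

\bibitem{KPR} K.-H. Kim, D. Park and J. Ryu, \emph{A Sobolev space theory for the stochastic partial differential equations with space-time non-local operators}, J. Evol. Equ. \textbf{22} (2022); arXiv:2105.03013.

\bibitem{Kr} N. V. Krylov, \emph{An analytic approach to SPDEs}, in: Stochastic Partial Differential Equations: Six Perspectives, Math. Surveys Monogr. \textbf{64}, Amer. Math. Soc., 1999, 185--242.

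\bibitem{Le} K. L\^e, \emph{A remark on a result of Xia Chen}, Statist. Probab. Lett. \textbf{118} (2016), 124--126.

\bibitem{LR} S. V. Lototsky and B. L. Rozovsky, \emph{Classical and generalized solutions of fractional stochastic differential equations}, arXiv:1810.12951.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. \textbf{40} (2012), 788--812.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Po} I. Podlubny, \emph{Fractional Differential Equations}, Academic Press, 1999.

\bibitem{Sc} W. R. Schneider, \emph{Completely monotone generalized Mittag-Leffler functions}, Exposition. Math. \textbf{14} (1996), 3--16.

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem{TH} L. L. Tao and J. W. He, \emph{Stochastic maximal $L^p$-regularity for non-autonomous evolution equations with fractional derivative in UMD spaces}, arXiv:2609.32417.

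\bibitem{Za} R. Zacher, \emph{Maximal regularity of type $L_p$ for abstract parabolic Volterra equations}, J. Evol. Equ. \textbf{5} (2005), 79--103.

\end{thebibliography}

\end{document}
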